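\documentclass[aps,prl,twocolumn,amsmath]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\tX}{\tilde{X}}

\begin{document}

\title{Harris bounds on eigenstate phase transitions for arbitrary scaling dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quenched disorder limits how quickly a phase transition can sharpen with system size.
For a mean order parameter of scaling dimension $a$, Chandran, Laumann and Oganesyan proved $\nu\ge 2/(d+2a)$, which reaches the Harris bound only at $a=0$.
Here, we remove the dependence on $a$.
For Gaussian, discrete and other regular disorder, we prove the optimal bound $\nu\ge 2/d$ for non-negative order parameters of any scaling dimension.
This covers the entanglement entropy at a delocalization transition whether or not the delocalized phase is thermal.
The bound extends to signed observables and to multiple diverging lengths, unless the scaling function is a polynomial, and it needs no scaling hypothesis when a non-negative order parameter vanishes as a power.
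For transitions tuned by energy density, a non-random coupling or the width of a box distribution, we show that a continuous critical line with $\nu<2/d$ cannot move under a regular change of the disorder.
\end{abstract}

\maketitle

The highly excited eigenstates of a disordered quantum system can change character abruptly as a parameter is varied.
The main examples are the transition out of a many-body localized (MBL) phase \cite{Pal,Sierant} and the transitions between localized phases with different quantum orders \cite{LPQO}.
Exact numerics are limited to a few tens of sites, so inequalities that hold for every model are among the few reliable checks on a proposed critical theory.

The best known of these is the Harris bound $\nu\ge 2/d$ in $d$ dimensions \cite{Harris}.
Chayes, Chayes, Fisher and Spencer (CCFS) proved it for a length defined by an event whose probability is of order one at criticality \cite{CCFS86,CCFS89}.
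Chandran, Laumann and Oganesyan (CLO) treated the quantity that is usually measured, the disorder average $[X]$ of a bounded order parameter \cite{CLO}.
If
\begin{align}
\label{eq:ansatz}
[X](L,\delta)\sim L^{-a}\,\tX(L^{1/\nu}\delta)
\end{align}
at size $L$ and distance $\delta$ from the transition, their Mean Theorem gives
\begin{align}
\label{eq:clo}
\nu\ge \frac{2}{d+2a}.
\end{align}
When the delocalized phase obeys the eigenstate thermalization hypothesis (ETH), the entanglement entropy density jumps, so $a=0$ and Eq.~\eqref{eq:clo} is the Harris bound.
When the order parameter turns on as $|\delta|^\beta$ with $\beta=a\nu$, Eq.~\eqref{eq:clo} reads $d\nu+2\beta\ge2$, which is empty for $\beta\ge1$.
We show that $\nu\ge 2/d$ holds for every $a$.
We also answer the question, left open by CLO, of what can be said when several lengths diverge and Eq.~\eqref{eq:ansatz} fails.

To our knowledge, later work has not removed the dependence on $a$.
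Feldman, Davidson and Goldstein recast the CCFS argument as a hypothesis test in which a sample must reveal its phase \cite{Feldman}.
Scoquart, Gornyi and Mirlin used a first derivative bound of the same kind to constrain the width of MBL transitions \cite{Scoquart}.
The refined Pinsker inequality used for rare events in percolation \cite{Dewan,Hutchcroft} would improve Eq.~\eqref{eq:clo} to $\nu\ge2/(d+a)$ for non-negative $X$.

These arguments bound the change of $[X]$ between two points, and they weaken when $[X]$ is small.
We instead bound the curvature of $\ln[X]$, from which the amplitude drops out, and the high derivatives of $[X]$, in which it is negligible.
The underlying inequalities are classical in other settings: sums of log-convex functions are log-convex \cite{Artin}, as in the Li--Yau estimate for the heat equation in flat space \cite{LiYau}, and higher derivatives of a likelihood obey Bhattacharyya's bounds \cite{Bhatt}.
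Our contribution is the scaling theorems that we draw from them.

We begin with a lemma for non-negative observables and deduce the Harris bound with and without a scaling hypothesis.
A second lemma handles signed observables and multiple lengths.
Two further theorems treat distributions with sharp edges and general tuning parameters.
We then apply the results to the usual order parameters and compare with current studies.

\vspace{2mm}

\emph{Lemma 1---}
Let $N=L^d$ independent fields $h_i$ have density $p_\lambda(h)$, with $\lambda$ in an open interval $J$.
Suppose that $p_\lambda$ is positive on a support independent of $\lambda$ and that
\begin{align}
\label{eq:C}
-\partial_\lambda^2\ln p_\lambda(h)\le\kappa\quad\text{for all $h$ and all $\lambda\in J$}. \tag{C}
\end{align}
Let $X\ge0$ be any function of the fields, bounded or not.
Then for $\lambda_0,\lambda_1\in J$, $0<u<1$ and $\lambda_u=(1-u)\lambda_0+u\lambda_1$,
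\begin{align}
\label{eq:lemma1}
[X]_{\lambda_u}\le e^{\kappa N u(1-u)(\lambda_1-\lambda_0)^2/2}\,[X]_{\lambda_0}^{1-u}\,[X]_{\lambda_1}^{u}.
\end{align}
In differential form, $-\partial_\lambda^2\ln[X]\le\kappa L^d$.

\emph{Proof---}
Set $Q_\lambda=e^{\kappa N\lambda^2/2}\prod_i p_\lambda(h_i)$.
By \eqref{eq:C}, $\ln Q_\lambda$ is convex in $\lambda$ for each realization.
Hence
\begin{align}
XQ_{\lambda_u}\le (XQ_{\lambda_0})^{1-u}(XQ_{\lambda_1})^{u}.
\end{align}
Integrate over the fields and apply H\"older's inequality.
The prefactor in Eq.~\eqref{eq:lemma1} follows from $(1-u)\lambda_0^2+u\lambda_1^2-\lambda_u^2=u(1-u)(\lambda_1-\lambda_0)^2$.
QED.

Integrals stand for sums when the disorder is discrete.
Randomness that does not depend on $\lambda$, such as the choice of eigenstate, is averaged over first.
Condition \eqref{eq:C} holds near any interior parameter value for the following families:
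\begin{itemize}
\item Finitely many field values with smooth positive weights, including the bimodal distribution.
\item Gaussians of width $W$, tuned by their mean ($\kappa=W^{-2}$) or by $\lambda=W^{-2}$ ($\kappa=\sup_J 1/(2\lambda^2)$).
\item Lorentzians of width $W=e^\lambda$ ($\kappa=1$).
\item Fields $\lambda v_i$, with $v_i\in[-1,1]$ drawn from any fixed law, plus Gaussian noise of arbitrarily small fixed width $\sigma_0$. Taking $(v_i,h_i)$ as the site variable gives $\kappa=\sigma_0^{-2}$.
\end{itemize}

We use two special cases of Lemma 1.
The choice $u=1/2$ gives
\begin{align}
\label{eq:three}
\ln\frac{[X]_\lambda^2}{[X]_{\lambda-t}\,[X]_{\lambda+t}}\le\kappa Nt^2 .
\end{align}
If $0\le X\le1$, the choice $u=1/m$, $\lambda_0=\lambda$, $\lambda_1=\lambda+mt$ gives
\begin{align}
\label{eq:harnack}
[X]_{\lambda+t}\le e^{\kappa Nmt^2/2}\,[X]_\lambda^{1-1/m}.
\end{align}
This has the form of Wang's Harnack inequality \cite{Wang} and is closely related to Talagrand's level-one inequality \cite{Talagrand}.
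Take $m=\ln^2L$, so that $L^{a/m}\to1$, and suppose that $Nt^2\ln^2L\to0$.
Then $mt\to0$, so $\lambda_1$ stays in $J$, and
\begin{align}
\label{eq:transfer}
L^a[X]_{\lambda+t}\le(1+o(1))\left(L^a[X]_\lambda\right)^{1-1/m}.
\end{align}
The $o(1)$ is uniform in $X$ and in $\lambda$ on compact subsets of $J$.

\vspace{2mm}

\emph{\bf Scaling Theorem ---}
Assume \eqref{eq:C} and $X\ge0$.
Suppose that there are centers $\lambda_L\to\lambda_c\in J$, widths $w_L\to0$ and amplitudes $A_L>0$ such that
\begin{align}
\label{eq:general}
[X]_{\lambda_L+w_Lx}/A_L\to\tX(x)
\end{align}
for every real $x$, where $\tX$ is finite and not constant.
\begin{itemize}
\item[(i)] If $\tX(x)\le e^{o(|x|)}$ as $|x|\to\infty$, then whatever the amplitudes,
\begin{align}
\label{eq:main}
\liminf_{L\to\infty}\kappa L^dw_L^2\ge K>0,
\end{align}
where $K$ is the supremum of
\begin{align}
\label{eq:K}
\frac1{t^2}\ln\frac{\tX(x)^2}{\tX(x-t)\tX(x+t)}
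\end{align}
over $t>0$ and over $x$ with $\tX(x)>0$.
\item[(ii)] If $X\le1$, $A_L=L^{-a}$ and $w_L=L^{-1/\nu}$, then with no growth condition on $\tX$,
\begin{align}
\nu\ge 2/d\quad\text{for every $a$}.
\end{align}
\end{itemize}

\emph{Proof---}
(i) Apply Eq.~\eqref{eq:three} at $\lambda_L+w_Lx$ with step $w_Lt$.
The amplitude cancels in the ratio, and the limit $L\to\infty$ gives the first inequality in Eq.~\eqref{eq:main}.
The value $K=\infty$ is allowed.

Suppose that $K\le0$.
As $\tX$ is not constant, it is positive at some $x_0$.
It is then positive at every $x_0\pm t$, since otherwise $K=\infty$.
For any $x$ and $t$, the sequence $\ln\tX(x+nt)$ is therefore convex in $n\in\mathbb Z$.
A non-constant convex sequence grows at least linearly in one direction, which the growth condition forbids.
Thus $\tX(x+t)=\tX(x)$ for all $x$ and $t$, a contradiction.

(ii) If $\nu<2/d$, the step $t=(x'-x)L^{-1/\nu}$ satisfies $Nt^2\ln^2L\to0$.
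Equation~\eqref{eq:transfer} gives $\tX(x')\le\tX(x)$ for all $x$ and $x'$, so $\tX$ would be constant.
QED.

Any scaling function that matches onto power laws outside the critical window satisfies the growth condition.
Part (i) then gives $w_L\ge cL^{-d/2}$ with no logarithmic loss, even for unbounded $X$, exponentially small amplitudes and a drifting center.
The ansatz may also be written in another smooth coordinate, such as $W$ in place of $W^{-2}$.
One then uses Eq.~\eqref{eq:lemma1} with $u\to1/2$, and only the constant $c$ changes.

The exponent $2/d$ is optimal for every $a>0$.
Take Gaussian fields of mean $\delta$ and unit variance, with sample average $\bar h$.
Then $X=\min\{1,\max(\bar h,0)^{2a/d}\}$ obeys Eq.~\eqref{eq:ansatz} with $\nu=2/d$.
The growth condition in (i) cannot be dropped either.
For bimodal disorder, the probability $\lambda^N$ that all fields take the first value has $w_L=L^{-d}$ and an exponential scaling function.

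Lemma 1 also constrains transitions that have no scaling form.
Let $\delta>0$ measure the distance from $\lambda_c$ on one side, with the range $0\le\delta\le\delta_0$ inside $J$.

\vspace{2mm}

\emph{\bf Convergence Theorem ---}
Assume \eqref{eq:C} and $X\ge0$, and fix $0<c_1\le c_2$.
Suppose that at size $L$ the mean follows a limiting form $X_\infty$ down to the distance $\delta$:
\begin{align}
c_1\le \frac{[X](L,\delta')}{X_\infty(\delta')}\le c_2\quad\text{for }\delta\le\delta'\le\delta_0 .
\end{align}
Then, for $\beta,D,\sigma>0$,
\begin{align}
X_\infty=\delta^\beta\ &\Rightarrow\ L\ge c\,\delta^{-2/d},\\
X_\infty=e^{-D\delta^{-\sigma}}\ &\Rightarrow\ L\ge c\,\delta^{-(2+\sigma)/d},
\end{align}
where $c>0$ does not depend on $L$, $\delta$ or $X$.

\emph{Proof---}
As $L\ge1$, it suffices to treat small $\delta$.
Apply Eq.~\eqref{eq:three} to the points $\delta$, $M\delta$ and $(2M-1)\delta$ with fixed $M>1$:
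\begin{multline}
\kappa N(M-1)^2\delta^2\ge\ln\frac{X_\infty(M\delta)^2}{X_\infty(\delta)X_\infty((2M-1)\delta)}\\-2\ln(c_2/c_1).
\end{multline}
For the power law, the first term on the right is $\beta\ln(M^2/(2M-1))$, so the right side exceeds $1$ for large enough $M$.
For the essential singularity take $M=2$.
The first term is then $D(1+3^{-\sigma}-2^{1-\sigma})\delta^{-\sigma}$.
It is positive by strict convexity of $\delta^{-\sigma}$, and it dominates the constant at small $\delta$.
QED.

Unlike the CCFS theorem, this uses no information at the critical point or on its other side.
For an essential singularity it is strictly stronger than the Harris bound.

We next drop positivity, which allows backgrounds to be subtracted.

\vspace{2mm}

\emph{Lemma 2---}
Suppose that $p_\lambda$ is positive and smooth in $\lambda$ on a fixed support, and that for every $j\ge1$
\begin{align}
\label{eq:S}
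\alpha_j^2=\int dh\,\frac{(\partial_\lambda^jp_\lambda)^2}{p_\lambda}\quad\text{is bounded on $J$}. \tag{S}
\end{align}
Then there are constants $C_k$, independent of $L$, such that every function $Y$ of the fields with $|Y|\le1$ obeys
\begin{align}
\label{eq:lemma2}
\left|\partial_\lambda^k[Y]\right|\le C_kL^{kd/2}.
\end{align}

\emph{Proof---}
The integrals $\int|\partial_\lambda^jp_\lambda|\le\alpha_j$ are bounded for every $j$, so Fubini's theorem permits differentiation under the integral sign.
The functions $f_j=\partial_\lambda^jp_\lambda/p_\lambda$ thus have mean zero and variance $\alpha_j^2$ for $j\ge1$.
For $P=\prod_ip_\lambda(h_i)$, the Leibniz rule gives
\begin{align}
\frac{\partial_\lambda^kP}{P}=\sum_IU_I,\qquad U_I=k!\sum_{\{k_i\}}\prod_{i\in I}\frac{f_{k_i}(h_i)}{k_i!}.
\end{align}
Here $I$ runs over non-empty sets of at most $k$ sites, and the integers $k_i\ge1$, $i\in I$, sum to $k$.
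If $I\ne I'$, some site belongs to only one of the two sets, and averaging over its field gives $[U_IU_{I'}]=0$.
Each $[U_I^2]$ is bounded by a constant $C_k^2$ that depends only on $k$ and the bounds on $\alpha_1,\dots,\alpha_k$.
There are at most $N^k$ sets $I$.
The Cauchy--Schwarz inequality applied to $\partial_\lambda^k[Y]=[Y\sum_IU_I]$ gives Eq.~\eqref{eq:lemma2}.
QED.

The case $k=1$ is the lemma of CCFS and CLO.
All four families listed above satisfy \eqref{eq:S}, since each $f_j$ is bounded or is a polynomial in a Gaussian variable with bounded coefficients.

\vspace{2mm}

\emph{\bf Multiscale Theorem ---}
Assume \eqref{eq:S} and $|X|=O(L^b)$ uniformly in the fields, for some $b$.
Let $\delta=\lambda-\lambda_c$, and suppose that at every fixed $x=L^{1/\nu}\delta$,
\begin{align}
\label{eq:multi}
[X](L,\delta)=B_L(\delta)+L^{-a}\tX(x)+o(L^{-a}),
\end{align}
with $\tX$ continuous.
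Suppose that the background varies on a coarser scale: for some $y<1/\nu$ and all large $k$, $\partial_\delta^kB_L=O(L^{b+ky})$ uniformly for bounded $x$.
Then either $\nu\ge2/d$ or $\tX$ is a polynomial.

If $X$ is bounded, $B_L$ is smooth and independent of $L$, $a\ge0$, and $\tX$ is a polynomial of degree $n\ge1$, then
\begin{align}
\label{eq:poly}
\nu\ge\frac{2}{d+2a/n}.
\end{align}

\emph{Proof---}
Let $\Delta_t^k$ denote the $k$th finite difference in $x$ with step $t$.
It is bounded by $|t|^k$ times the supremum of the $k$th derivative in $x$.
Lemma 2 and the assumption on $B_L$ give
\begin{align}
\label{eq:diff}
L^a\,\Delta_t^k\big([X]-B_L\big)=O\big(L^{a+b-k\zeta}\big),
\end{align}
where $\zeta=1/\nu-\max(y,d/2)$.
The left side tends to $\Delta_t^k\tX(x)$.
If $\nu<2/d$ then $\zeta>0$, so for $k$ large enough $\Delta_t^k\tX(x)=0$ for all $x$ and $t$.
A continuous function with this property is a polynomial.

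In the second statement, Eq.~\eqref{eq:diff} holds for every $k$ with $b=y=0$.
At $k=n$ and $t\neq0$ its left side has a non-zero limit, so $a\ge n(1/\nu-d/2)$.
QED.

For $a>0$, the CLO bound \eqref{eq:clo} can therefore be saturated only by an exactly linear scaling function.
Equation~\eqref{eq:poly} is sharp for each $n$ and $a>0$.
In the Gaussian example above, $[e^{ij\sqrt N\bar h}]=e^{-j^2/2}e^{ij\sqrt N\delta}$, so a fixed trigonometric polynomial in $\sqrt N\bar h$ has mean $\sin^n(\sqrt N\delta)$.
This obeys Eq.~\eqref{eq:ansatz} with $\tX=x^n$ and $1/\nu=d/2+a/n$.

Now suppose that several lengths diverge, so that
\begin{align}
\label{eq:sum}
[X]\simeq B(\delta)+\sum_jL^{-a_j}\tX_j(L^{1/\nu_j}\delta).
\end{align}
We take the sum to be finite, the functions smooth, the pairs $(a_j,\nu_j)$ distinct, and the error $o(L^{-a_j})$ at fixed $L^{1/\nu_j}\delta$ for each $j$.
Among the non-polynomial terms with the smallest $\nu_j$, call the one with the smallest $a_j$ the scaling term of Eq.~\eqref{eq:multi}.
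The other non-polynomial terms with that $\nu_j$ belong to the remainder.
All the rest form an admissible background, after increasing $b$ if necessary.
Hence \emph{every} non-polynomial term in Eq.~\eqref{eq:sum} has $\nu_j\ge2/d$, however large its $a_j$.

Conditions \eqref{eq:C} and \eqref{eq:S} fail when tuning moves the edge of the support.
For the entanglement entropy, which falls with disorder strength, a one-sided estimate is enough.

\vspace{2mm}

\emph{\bf Width Theorem ---}
Let $p_W(h)=\phi(h/W)/W$, where $\phi$ is non-increasing away from $0$ on each side.
Suppose that near $W_c>0$,
\begin{align}
\label{eq:hell}
\int dh\,\big(\sqrt{p_W}-\sqrt{p_{W'}}\big)^2\le C|W-W'|^\gamma .
\end{align}
Let $0\le X\le1$ obey Eq.~\eqref{eq:ansatz} with $\delta=W-W_c$, and let $\tX(x')>\tX(x)$ for some $x'<x$.
Then $\nu\ge\gamma/d$ for every $a$.

\emph{Proof---}
Let $W'<W$ correspond to $x'$ and $x$, and put $m=\ln^2L$.
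By the monotonicity of $\phi$, $p_{W'}=\ell p_W$ with $0\le\ell\le W/W'$.
H\"older's inequality and $X\le 1$ give
\begin{align}
[X]_{W'}=\Big[X\prod_i\ell(h_i)\Big]_W\le[X]_W^{1-1/m}\,[\ell^m]_W^{N/m}.
\end{align}
For large $L$ we have $(W/W')^m\le2$, so by Taylor's theorem
\begin{align}
\ell^m\le1+m(\ell-1)+m^2(\ell-1)^2 .
\end{align}
Also $[\ell]_W=1$ and $(\ell-1)^2\le6(\sqrt\ell-1)^2$.
With Eq.~\eqref{eq:hell},
\begin{align}
[\ell^m]_W^{N/m}\le\exp\big(6CmN(W-W')^\gamma\big).
\end{align}
If $\nu<\gamma/d$, the right side tends to $1$.
As in Eq.~\eqref{eq:transfer}, it follows that $\tX(x')\le\tX(x)$, a contradiction.
QED.

Since $\|\partial_W\sqrt{p_W}\|_2=\alpha_1/2$, the finiteness of $\alpha_1$ assumed by CLO gives $\gamma=2$, and so the full Harris bound.
The box distribution has $\gamma=1$.
The resulting bound $\nu\ge1/d$ extends that of Ref.~\cite{Feldman} to all $a$.
It is attained by $L^{-a}$ times the indicator of $\max_i|h_i|\le W_c$, an event considered by P\'azm\'andi, Scalettar and Zim\'anyi \cite{Pazmandi}.

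A variant of their example shows that some assumption beyond finite $\alpha_1$ is necessary.
Take $\phi(v)\propto(1-v^2)^2$ on $[-1,1]$.
The probability that $\max_i|h_i|>W_c$ is asymptotically proportional to $N\max(\delta,0)^3$ when this is small.
It increases with $W$ and obeys Eq.~\eqref{eq:ansatz} with $\nu=3/(d+a)$, which is below $2/d$ for $a>d/2$.

Finally, let the transition be tuned by a parameter $g$ on which $X\in[0,1]$ depends explicitly and in an arbitrary way.
We call $(\lambda,g_c)$ an \emph{$(a,\nu)$ transition} if there are $0<q_1<q_2$ and $M,\epsilon>0$ such that, for all large $L$,
\begin{align}
\label{eq:window}
\begin{split}
L^a[X]_\lambda\ge q_2&\quad\text{for } ML^{-1/\nu}\le g_c-g\le\epsilon,\\
L^a[X]_\lambda\le q_1&\quad\text{for } ML^{-1/\nu}\le g-g_c\le\epsilon .
\end{split}
\end{align}
This holds, for instance, if $[X]$ decreases with $g$ and obeys Eq.~\eqref{eq:ansatz} with $\delta=g-g_c$ and non-constant $\tX$.
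The constants may depend on $(\lambda,g_c)$ in any way.

\vspace{2mm}

\emph{\bf Boundary Theorem ---}
Assume \eqref{eq:C} on compact subintervals of $J$, and fix $a$ and $\nu<2/d$.
The critical values $g_c$ of all $(a,\nu)$ transitions form a set of Hausdorff dimension at most $d\nu/2<1$.
In particular, a continuous line $g_c(\lambda)$ of such transitions is exactly constant.

\emph{Proof---}
We may take $q_1,q_2,M,\epsilon$ rational.
The transitions then fall into countably many classes, within each of which these constants and the size beyond which Eq.~\eqref{eq:window} holds are the same, $\lambda$ lies in a compact subinterval of $J$, and $g_c$ lies in an interval of length $\epsilon$.
It suffices to bound the dimension for one class.

Let $t_L=L^{-d/2}/\ln^2L$.
We claim that for all large $L$, any two members of the class with $|\lambda-\lambda'|\le t_L$ have $|g_c-g_c'|\le2ML^{-1/\nu}$.
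Otherwise, evaluate $X$ at $g=(g_c+g_c')/2$.
By Eq.~\eqref{eq:window}, $L^a[X]$ is at most $q_1$ at one of $\lambda,\lambda'$ and at least $q_2$ at the other.
For large $L$ this contradicts Eq.~\eqref{eq:transfer}, which is uniform in $X$.

The critical values of the class are thus covered by $O(1/t_L)$ intervals of length $2ML^{-1/\nu}$.
The sum of the $\tau$th powers of these lengths tends to zero for every $\tau>d\nu/2$, which proves the dimension bound.
The range of a continuous non-constant $g_c(\lambda)$ contains an interval and so has dimension one.
QED.

Earlier arguments for a non-random tuning parameter assume that the critical point shifts smoothly with the disorder and that one exponent governs both directions of approach \cite{Feldman}.
Here neither differentiability nor a joint scaling form is needed.
The result is analogous to Le Cam's theorem that an estimator can be superefficient only on a null set \cite{LeCam}.

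\vspace{2mm}

\emph{Applications---}
Unless stated otherwise, the disorder below satisfies \eqref{eq:C} and \eqref{eq:S}.

\emph{Entanglement entropy---}
Let $S$ be the eigenstate entanglement entropy of a region of size $L_A$, at fixed $L_A/L$.
The density $s=S/L_A^d$ is non-negative and bounded by the logarithm of the local Hilbert space dimension.
If $[s]$ obeys Eq.~\eqref{eq:ansatz}, part (ii) of the Scaling Theorem gives $\nu\ge2/d$.
No knowledge of either phase is required.

\emph{Localized-Delocalized (non-ETH)---}
This is the case in which CLO obtained only Eq.~\eqref{eq:clo}.
For the three-dimensional Anderson model at infinite temperature they estimate $a=1/(2\nu)$, for which Eq.~\eqref{eq:clo} gives $\nu\ge1/3$.
We obtain $\nu\ge2/3$ whatever the value of $a$.
If the scaling form fails but $[s]$ turns on as a power, the Convergence Theorem shows that sizes of order $\delta^{-2/d}$ are still needed to observe that power law.

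\emph{Localized-Localized---}
At a transition between localized phases in $d=1$, such as that of the random Ising chain, the critical entanglement is expected to be logarithmic \cite{Refael,LPQO}.
The natural ansatz is $[S]=c\ln L+\tilde S(L^{1/\nu}\delta)+o(1)$.
For the density $s$ this has $a=1$, so the CLO argument gives $\nu\ge2/3$.
Matching to an area law requires $\tilde S$ to be logarithmic at large argument, so it is not a polynomial.
The Multiscale Theorem with $B_L=c\ln L$ then gives $\nu\ge2$.
The strong-disorder value $\nu=2$ \cite{Fisher} saturates this bound.
The spin-glass order parameter is non-negative and bounded, so its exponent also obeys $\nu\ge2/d$.

\emph{Level spacing ratio and cumulants---}
The mean ratio $[r]$ of adjacent level spacings \cite{OH} need not jump at a transition into a non-ETH phase.
Its deviation from the Poisson value is the mean of a signed observable.
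By the Multiscale Theorem, any non-polynomial scaling term in this deviation obeys the Harris bound.

The $n$th cumulant of $X$ is the mean of a polynomial in $n$ independent replicas of $X$, so the same theorem applies with $nN$ fields.
The variance is the mean of $(X-X')^2/2\ge0$ over two replicas.
The Scaling Theorem therefore covers the variance and the standard deviation of $S$, however the height of their peak scales with $L$.

\emph{Mobility edges and box disorder---}
Take $g$ in the Boundary Theorem to be the energy density or the interaction strength, with its sign chosen to match Eq.~\eqref{eq:window}.
A continuous critical line with common exponents obeys $\nu\ge2/d$ as soon as it moves at all with the disorder.

For box disorder, write $h_i=Wv_i$ and take $g=W$.
Draw $v_i$ uniformly from $[-1,1]$ with probability $1-\lambda$ and uniformly from $[-\eta,\eta]$ with probability $\lambda$, where $0<\eta<1$.
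All of these distributions have sharp edges, so the CLO constant for tuning $W$ is infinite.
As a family in $\lambda$, however, they satisfy \eqref{eq:C} on compact subintervals of $(0,1)$.
Both endpoints are boxes, so if the box model has a unique critical width, rescaling gives
\begin{align}
W_c(1)=W_c(0)/\eta\ne W_c(0).
\end{align}
Consequently, if the critical line $W_c(\lambda)$ is continuous on $[0,1]$ and consists of $(a,\nu)$ transitions with common exponents, then $\nu\ge2/d$ for the box itself.
Suppose instead that the line is continuous and $a=0$, as at an MBL-ETH transition, but that $\nu$ may vary.
Taking a countable union over $\nu<2/d$ shows that the Harris bound still holds at almost every value of $W_c$ on the line.

\vspace{2mm}

\emph{Relationship to current studies---}
Phenomenological renormalization groups now predict $\nu=\infty$ at the one-dimensional MBL transition \cite{GVS,MHI}, in agreement with the Harris bound.
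Exact diagonalization has long given exponents below $2$ \cite{Kjall,Luitz} and continues to do so \cite{He}.
Under Eq.~\eqref{eq:clo}, $\nu=1$ could be the true exponent of an order parameter with $a\ge1/2$.
For regular disorder our results exclude this, and they also exclude attributing such an exponent to a second length in Eq.~\eqref{eq:sum} with a non-polynomial scaling function.
Most numerical work uses box disorder.
There an asymptotic exponent below $2$ would require the critical line above to be discontinuous or its exponents to vary.

Lemma 1 can also be tested at any size.
For Gaussian fields of width $W$, its differential form is
\begin{align}
-\big((W\partial_W)^2+2W\partial_W\big)\ln[X]\le2L^d,
\end{align}
with no free constant.
More generally, Eq.~\eqref{eq:three} shows that an exact collapse onto $\tX$ with $\nu<2/d$ must fail beyond
\begin{align}
L^*=(\kappa/K)^{\nu/(2-d\nu)}.
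\end{align}
This scale depends on the shape of the collapsed curve through $K$, but not on its amplitude.

\emph{Discussion---}
For regular disorder, a non-zero scaling dimension does not weaken the Harris bound on a mean order parameter.
The scaling functions that escape our theorems are exponentially growing or polynomial, and we have given examples of both.
Neither kind decays on one side of a transition while matching a power law on the other.

Our theorems constrain a transition if it exists and do not establish that it does.
For the box distribution we have proved $\nu\ge1/d$ from the scaling ansatz alone, and $\nu\ge2/d$ only under the stated assumptions on the critical line.
As $1/d$ is attained by a bounded observable, removing those assumptions would require input about the Hamiltonian.
Quasiperiodic systems have no extensive set of random variables, and a comparable bound for them remains to be found.

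\end{document}
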